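\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\cc}{\mathrm{k}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ff}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}

\title[Fluctuations of the open QSSEP]{Second Order Free Cumulants and Fluctuations of the Open Quantum Symmetric Simple Exclusion Process}
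\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fluctuations of the steady state of the open quantum symmetric simple exclusion process. Traces of products of its coherence matrix with smooth diagonal matrices are shown to be asymptotically Gaussian, after centering and without rescaling, and their covariance is given in closed form. The joint cumulant of two disjoint loops of coherences is a second order free cumulant of nested projections; this extends Biane's formula for one loop. The formula comes from an exact solution of the continuum loop equations in terms of partitioned permutations.
\end{abstract}

\maketitle

\section{Introduction}

The quantum symmetric simple exclusion process (QSSEP) describes free fermions on a chain of $N$ sites with Brownian hopping amplitudes. Its open version, in which the ends of the chain are coupled to reservoirs, was introduced by Bernard and Jin \cite{BJ19}. It has become a standard model for coherent effects in diffusive quantum systems out of equilibrium; see \cite{BB25} for an introduction. The state of the system is encoded in a random $N\times N$ matrix $G$, the matrix of coherences. Without reservoirs the steady state is unitarily invariant \cite{BBJ19}. With reservoirs it is invariant only under diagonal unitaries.

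What is understood about this steady state concerns mainly its first order. Bernard and Jin \cite{BJ19,BJ21} derived the large $N$ limit of the cumulant of a single loop $G_{i_1i_2}G_{i_2i_3}\cdots G_{i_ni_1}$, and Biane \cite{Bia23} recognized it as a free cumulant. This led to a description of the dynamics by free probability \cite{HB23} and to a calculation of the entanglement spectrum \cite{BH23,BH24}. Self-averaging of entanglement and transport statistics has recently been studied by McCulloch \cite{McC26}.

Fluctuations are governed by cumulants of several loops. It is expected that the cumulant of $r$ disjoint loops with $n$ entries altogether has order $N^{2-r-n}$, and this rule is an input of current large $N$ calculations \cite{ABJSW26}. Already for two loops of general length we know neither a proof of the rule nor a formula for the limit, and we know no central limit theorem for non-linear statistics of $G$. In the present article we solve this problem for smooth test functions. We prove the rule for two loops, identify the limit, and show that all polynomial trace statistics have jointly Gaussian fluctuations of order one.

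The idea comes from the theory of higher order freeness of Collins, Mingo, \'Sniady and Speicher \cite{CMSS07}. There, cumulants of entries of a unitarily invariant matrix are indexed by partitioned permutations. A length function gives their order in $N$, and their limits are the higher order free cumulants. We let the \emph{arguments} of these cumulants depend on the sites: to the site at position $y$ we attach a projection of trace $y$. The resulting functional solves the continuum version of the loop equations of the QSSEP exactly, to all orders in $1/N$. The proof is a bijection which glues vertices at their first corners, a device borrowed from Chapuy \cite{Cha11}.

To pass from the lattice to the continuum we have to control terms living on pairs of neighbouring sites. We do this in the tradition of replacement lemmas for particle systems \cite{KL99,GJ14}, with a discrete Tanaka formula and an $H^{-1}$ estimate. For the steady state of the classical exclusion process the corresponding Gaussian limit goes back to \cite{Spo83,LMO08}.

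Let us also say what is not done. For $r\geq3$ we show that the cumulants of traces tend to zero, but not that they have order $N^{2-r}$. Our central limit theorem does not cover sharp spatial cutoffs.

\subsection*{Overview of the article}
Section \ref{sec:main} recalls the model and the one-loop formula and states our results. Section \ref{sec:prelim} collects what we need about partitioned permutations, together with It\^o's formula for traces. In Section \ref{sec:continuum} we solve the continuum loop equations. Section \ref{sec:estimates} contains the moment estimates on the lattice, and Section \ref{sec:replacement} treats the nearest neighbour terms. The main theorem is proved in Section \ref{sec:clt}.

\section{Motivation and Statement of our Main Results}\label{sec:main}

\subsection{The process and its steady state}
Let $N\geq2$, $M:=N+1$ and $x_j:=j/M$. Let $E_{jk}$ be the $N\times N$ matrix units, $P_j:=E_{jj}$ and $P:=P_1+P_N$. Let $W_1,\dots,W_{N-1}$ be independent complex Brownian motions with $dW_l\,d\overline W_l=dt$, and put
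$$h:=\sum_{l=1}^{N-1}\bigl(E_{l+1,l}W_l+E_{l,l+1}\overline W_l\bigr).$$

\begin{definition}[Bernard, Jin \cite{BJ19}]
The \emph{open QSSEP}, on the diffusive time scale, is the solution of the Stratonovich equation
\begin{equation}\label{eq:qssep}
dG=-iM[\circ\, dh,G]+M^2\bigl(P_N-\tfrac12(PG+GP)\bigr)dt .
\end{equation}
\end{definition}

Here the reservoirs act at the same rate as the bulk and have densities $0$ and $1$. General densities $n_a,n_b$ are obtained by passing to $n_a+(n_b-n_a)G$.

Let $K_{t,s}$ solve $dK=-iM\,dh\circ K-\frac12M^2PK\,dt$ with $K_{s,s}=1$. Then
$$G_t=K_{t,0}G_0K_{t,0}^*+M^2\int_0^tK_{t,s}P_NK_{t,s}^*\,ds,$$
and the same holds for $1-G$ with $P_1$ in place of $P_N$. So the compact set $\{0\leq G\leq1\}$ is preserved. The matrix $\EE[K_{t,0}K_{t,0}^*]$ is diagonal and solves the discrete Dirichlet heat equation, so it tends to zero. Hence there is exactly one invariant law, the \emph{steady state}. By uniqueness it is invariant under conjugation by diagonal unitaries. From now on $(G_t)_{t\in\mathbb R}$ is the stationary process.

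\subsection{One loop and free cumulants}
We write $\cc_n$ for classical cumulants. Let $\Pi_y$ be the indicator function of $[0,y]$, regarded as a projection in $L^\infty[0,1]$ with the Lebesgue integral as state. The formula of Bernard, Jin and Biane \cite{BJ21,Bia23} says that, for distinct sites with $x_{i_a}\to y_a$,
\begin{equation}\label{eq:biane}
M^{n-1}\,\cc_n(G_{i_1i_2},G_{i_2i_3},\dots,G_{i_ni_1})\longrightarrow\kappa_n(\Pi_{y_1},\dots,\Pi_{y_n}),
\end{equation}
where $\kappa_n$ is the free cumulant. We will not use \eqref{eq:biane}; a weak form of it is contained in our theorem.

\subsection{Two loops and second order free cumulants}
We regard $L^\infty[0,1]$ as a higher order probability space in which all correlations of order at least two vanish. Its higher order free cumulants do not vanish. The notions concerning partitioned permutations which occur below are recalled in Section \ref{sec:pp}.

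\begin{notation}
1) For $\tau\in S_n$ and $y\in[0,1]^n$ put
$$\Pi_\tau(y):=\prod_{c\text{ cycle of }\tau}\ \min_{a\in c}y_a .$$
The free cumulants of $\Pi_{y_1},\dots,\Pi_{y_n}$ are the functions
\begin{equation}\label{eq:g}
g(\cV,\pi)(y):=\sum_{(0,\tau)\cdot(\cW,\sigma)=(\cV,\pi)}\Pi_\tau(y)\,\mu(\cW,\sigma),
\end{equation}
where $\mu$ is the M\"obius function on partitioned permutations. Put $g_n:=g(1_n,\gamma_n)$ and $g_{m,n}:=g(1_{m+n},\gamma_{m,n})$, where $\gamma_n=(1,\dots,n)$ and $\gamma_{m,n}=(1,\dots,m)(m+1,\dots,m+n)$. Thus $g_n$ is the right hand side of \eqref{eq:biane}.

2) For $\beta\in S_n$ let $[0,1]^\beta$ be the set of those $y\in[0,1]^n$ which are constant on the cycles of $\beta$. We integrate over it with Lebesgue measure in one variable per cycle.

3) A function $\ff$ on $[0,1]$ is identified with the diagonal matrix $(\ff(x_j))_{j=1}^N$. A \emph{trace} is a random variable $\Tr(\ff_1G\ff_2G\cdots\ff_nG)$.
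\end{notation}

\begin{definition}\label{def:alpha}
Let $T_1,\dots,T_r$ be traces containing altogether the functions $\ff_1,\dots,\ff_n$, and let $\gamma\in S_n$ be the permutation whose $r$ cycles describe them. Put
\begin{equation}\label{eq:alpha}
\alpha_r(T_1,\dots,T_r):=\sum_{(\cV,\pi)}\int_{[0,1]^{\gamma\pi^{-1}}}g(\cV,\pi)(y)\prod_{a=1}^n\ff_a(y_a)\,dy ,
\end{equation}
the sum being over all $(\cV,\pi)$ with $\cV\vee\gamma=1_n$ and $|(\cV,\pi)|+|\gamma\pi^{-1}|=n+r-2$.
\end{definition}

For $r=1$ this is a sum over non-crossing permutations. For $r=2$ it has two parts \cite[Section 5.3]{CMSS07}. The first runs over annular non-crossing permutations and involves only the functions $g_n$. The second runs over pairs of non-crossing permutations, with one cycle of the first joined to one cycle of the second, and each of its terms contains one factor $g_{m,n}$.

\begin{theorem}\label{thm:main}
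Let $G$ be in the steady state and let $T_1,T_2,\dots$ be traces whose functions belong to $C_c^\infty(0,1)$. Then, as $N\to\infty$,
\begin{gather*}
\EE[T_1]=M\alpha_1(T_1)+O(1),\qquad \cc_2(T_1,T_2)\to\alpha_2(T_1,T_2),\\
\cc_r(T_1,\dots,T_r)\to0\qquad(r\geq3).
\end{gather*}
In particular, the variables $T_i-\EE[T_i]$ converge jointly, in distribution and in moments, to a Gaussian family with covariance $\alpha_2$.
\end{theorem}

In the language of \cite{CMSS07}, $G$ and the smooth diagonal matrices have a second order limit distribution. In terms of entries we get the two-loop analogue of \eqref{eq:biane}.

\begin{corollary}\label{cor:entries}
Let $\ff_1,\dots,\ff_{m+n}\in C_c^\infty(0,1)$ have disjoint supports, and put $\gamma=\gamma_{m,n}$. Then
$$\sum_{i}\prod_a\ff_a(x_{i_a})\;\cc_{m+n}\bigl(G_{i_1i_{\gamma(1)}},\dots,G_{i_{m+n}i_{\gamma(m+n)}}\bigr)\to\int g_{m,n}(y)\prod_a\ff_a(y_a)\,dy .$$
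\end{corollary}

Thus, in the weak sense, the cumulant of two disjoint loops is $M^{-m-n}g_{m,n}$ to leading order.

\begin{example}
For $y_1\leq y_2\leq y_3$ one finds
$$g_2=y_1(1-y_2),\quad g_3=y_1(1-2y_2)(1-y_3),\quad g_{1,1}=-g_2,\quad g_{2,1}=-2g_3,$$
and these four functions are symmetric. In particular
$$\alpha_2(\Tr\,\ff G,\Tr\,\psi G)=\int\ff\psi\;y(1-y)\,dy-\iint\ff(y)\psi(z)g_2(y,z)\,dy\,dz .$$
\end{example}

\subsection{Higher orders}
Definition \ref{def:alpha} makes sense for every $r$, and the continuum equation of Theorem \ref{thm:loop} holds for any number of traces. We therefore expect that $M^{r-2}\cc_r(T_1,\dots,T_r)\to\alpha_r(T_1,\dots,T_r)$ for all $r$. Our lattice estimates prove this for $r\leq2$ only.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some general notation}
Functions $\psi$ on $\{1,\dots,N\}$ are extended by $\psi(0)=\psi(M)=0$. We put
\begin{align*}
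D\psi(l)&:=M\bigl(\psi(l+1)-\psi(l)\bigr),\\
\Delta\psi(j)&:=M^2\bigl(\psi(j+1)+\psi(j-1)-2\psi(j)\bigr).
\end{align*}
For vectors, $\|\cdot\|$ is the unnormalized $\ell^2$ norm and $\langle\psi,u\rangle:=\sum_j\psi(j)u_j$. The functions $s_k(y):=\sin\pi ky$, $1\le k\leq N$, are eigenvectors of $-\Delta$ with eigenvalues $\lambda_k\geq4k^2$. Hence
$$\|D\psi\|^2=\langle\overline\psi,-\Delta\psi\rangle\geq4\|\psi\|^2,$$
where $\|D\psi\|$ is taken over $l=0,\dots,N$. A \emph{sine polynomial} is a finite real linear combination of the $s_k$, $k\geq1$.

For a stationary process $V\geq0$ we write $\av V_\nu:=\|\int_0^1V_t\,dt\|_{L^\nu}$. Then $\EE[V]=\av V_1$, and for $c>0$ the $L^\nu$ norm of $\int_{-\infty}^0e^{ct}V_t\,dt$ is at most $C_c\av V_\nu$.

\subsection{Partitioned permutations}\label{sec:pp}
Everything in this subsection is taken from \cite{CMSS07}. A \emph{partitioned permutation} is a pair $(\cV,\pi)$, where $\pi\in S_n$ and $\cV$ is a partition whose blocks are unions of cycles of $\pi$. We write $(0,\pi)$ if the blocks are the cycles, and $1_n$ for the partition with one block. Let $\#$ count cycles or blocks. The lengths
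$$|\pi|:=n-\#\pi,\qquad|(\cV,\pi)|:=n-2\#\cV+\#\pi$$
satisfy the triangle inequality
\begin{equation}\label{eq:triangle}
|(\cV\vee\cW,\pi\sigma)|\leq|(\cV,\pi)|+|(\cW,\sigma)| .
\end{equation}
The product $(\cV,\pi)\cdot(\cW,\sigma)$ is $(\cV\vee\cW,\pi\sigma)$ if equality holds, and zero otherwise. The M\"obius function $\mu$ is the convolution inverse of the indicator function of the pairs $(0,\pi)$. It is multiplicative over blocks, $(-1)^{n}\mu(1_{n+1},\gamma_{n+1})$ is the $n$-th Catalan number, and
$$\mu(1_{m+n},\gamma_{m,n})=(-1)^{m+n}\frac{2mn}{m+n}\binom{2m-1}m\binom{2n-1}n .$$
These values make $g_n$ and $g_{m,n}$ explicit.

Let $\Wg$ be the unitary Weingarten function \cite{Col03}, which is a class function. For $M\geq n$ put
\begin{equation}\label{eq:f}
f_\pi(y):=\sum_{\tau\in S_n}\Wg(M,\tau\pi^{-1})\,M^{\#\tau}\,\Pi_\tau(y).
\end{equation}

\begin{proposition}[{\cite[Sections 4.2, 4.4, 4.6, 7.2]{CMSS07}}]\label{prop:cmss}
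1) Suppose that the numbers $My_a$ are integers. Let $Q_a$ be the projection onto the first $My_a$ coordinates of $\mathbb C^M$ and let $U$ be a Haar unitary. Then $f_\pi(y)=\EE\prod_a(UQ_aU^*)_{a\pi(a)}$.

2) We have $f_\pi=\sum_{\cV\geq\pi}g^{(M)}(\cV,\pi)$, where $g^{(M)}$ is multiplicative over the blocks of $\cV$ and
$$M^{|(\cV,\pi)|}g^{(M)}(\cV,\pi)\to g(\cV,\pi)\qquad\text{uniformly on }[0,1]^n.$$
\end{proposition}

In \cite{CMSS07}, $g^{(M)}(\cV,\pi)$ is given as a linear combination of the $\Pi_\tau$, whose coefficients are rational in $M$ and of order $O(M^{-|(\cV,\pi)|})$. So the limit exists uniformly in $y$. It is identified there for rational $y$, and hence everywhere by continuity.

\subsection{Words and It\^o's formula}
Let $\rho(y):=y$ and $H:=G-\rho$. The operator norm of $H$ is at most $1$.

\begin{notation}
A \emph{word} of degree $n$ is a product $X=H\ff_1H\cdots\ff_{n-1}H$ with sine polynomials $\ff_a$. A \emph{loop} of degree $n$ is $T=\Tr(\ff_0X)$, with a further sine polynomial $\ff_0$. They are \emph{pure} if each $\ff_a$ is some $s_k$. The factors $H$ and $\ff_a$ are the \emph{letters} $L_p$.

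In a word, $X^{<p}$ and $X^{>p}$ are the products of the letters before and after $L_p$. In a loop, $X^p$ is the product of all letters other than $L_p$, in cyclic order starting after $L_p$. In both cases $X^{pq}$ is the product of the letters strictly between $L_p$ and $L_q$, going forward from $L_p$. We call such products \emph{pieces}. A piece is either diagonal, or a word possibly multiplied by a sine polynomial on either side.

For the letter $H$ we put $DH:=-1$ and $H':=-1$.
\end{notation}

The last convention is explained by the following lemma.

\begin{lemma}\label{lem:ito}
Let $T=\Tr(\psi_1H\cdots\psi_nH)$, with arbitrary functions $\psi_a$ on $\{1,\dots,N\}$. Then
$$dT=\Bigl(\sum_a\Tr(\psi_1H\cdots\Delta\psi_a\cdots\psi_nH)+I+I_\partial\Bigr)dt+d\cM_T,$$
where
\begin{align*}
I&=\sum_{p<q}\sum_{l=1}^{N-1}DL_p(l)DL_q(l)\bigl(X^{pq}_{ll}X^{qp}_{l+1,l+1}+X^{pq}_{l+1,l+1}X^{qp}_{ll}\bigr),\\
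I_\partial&=2M\sum_{p:\,L_p=H}\bigl(X^p_{NN}-X^p_{11}\bigr),\\
d\cM_T&=-i\sum_p\sum_{l=1}^{N-1}DL_p(l)\bigl(X^p_{l,l+1}\,dW_l-X^p_{l+1,l}\,d\overline W_l\bigr).
\end{align*}
For two such expressions, with $p$ running over the letters of $T$ and $q$ over those of $S$, we have
\begin{equation}\label{eq:bracket}
d\langle\cM_T,\cM_S\rangle=\sum_{p,q}\sum_{l=1}^{N-1}DL_p(l)DL_q(l)\bigl(X^p_{l,l+1}X^q_{l+1,l}+X^p_{l+1,l}X^q_{l,l+1}\bigr)dt .
\end{equation}
\end{lemma}

\begin{proof}
The noise conjugates $G$ by $u=e^{-iM\,dh}$. Under the trace we may instead keep $G$ fixed and replace every diagonal matrix $\psi$, including $\rho$, by $u^*\psi u$. The It\^o differential of this is
$$-i\sum_lD\psi(l)\bigl(E_{l+1,l}\,dW_l-E_{l,l+1}\,d\overline W_l\bigr)+\bigl(\Delta\psi+M^2P\psi\bigr)dt,$$
the drift being the Laplacian with reflecting boundary. The martingale parts give $\cM_T$, and their products in pairs give $I$. The drift of $-\rho$ is $M(P_N-P_1)$.

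The reservoir term in \eqref{eq:qssep} equals $-\frac12M^2(PH+HP)+M(P_N-P_1)$. Its first part cancels the terms $M^2P\psi_a$. Its second part and the drift of $-\rho$ add up to $I_\partial$.
\end{proof}

By multilinearity the lemma also applies when two of the $\psi_a$ are replaced by a function of two variables.

\section{Correlation functions for nested projections}\label{sec:continuum}

In this section we forget the process and look only at the functions $f_\pi$.

\subsection{A formal expectation}
For $\gamma\in S_n$ and $\ff(y)=\prod_a\ff_a(y_a)$ we put
$$\Phi(\gamma;\ff):=\sum_{\pi\in S_n}M^{\#(\gamma\pi^{-1})}\int_{[0,1]^{\gamma\pi^{-1}}}f_\pi\,\ff\,dy .$$
We regard this as an expectation of the product of the traces described by $\gamma$. Insert Proposition \ref{prop:cmss}(2) and sort the terms by $\cV\vee\gamma$. Each term factorizes over the blocks of this partition. Hence the cumulant $\Phi^c$ of the traces is the sum of the terms with $\cV\vee\gamma=1_n$. By \eqref{eq:triangle}, such a term has the order
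\begin{equation}\label{eq:order}
M^{n-|\gamma\pi^{-1}|-|(\cV,\pi)|}\leq M^{n-|(1_n,\gamma)|}=M^{2-r},\qquad r=\#\gamma .
\end{equation}
Equality holds exactly for the terms in \eqref{eq:alpha}. Thus $M^{r-2}\Phi^c\to\alpha_r$.

\subsection{The loop equation}
For $a\neq b$ let $\Phi^{ab}(\gamma;\ff)$ be defined like $\Phi(\gamma;\ff)$, with two changes. We keep only those $\pi$ for which $a$ and $b$ lie in different cycles of $\gamma\pi^{-1}$, and we identify the integration variables of these two cycles.

\begin{theorem}\label{thm:loop}
Let $M\geq2n$ and let the $\ff_a$ be smooth and vanish at $0$ and $1$. Then
\begin{multline}\label{eq:loop}
\sum_a\Phi(\gamma;\partial_a^2\ff)+\frac2M\sum_{a<b}\Phi^{ab}\bigl((a,b)\gamma;\partial_a\partial_b\ff\bigr)\\
=M\sum_{a:\,\gamma(a)=a}\ff_a'(1)\,\Phi(\gamma\setminus a;\ff\setminus a),
\end{multline}
where $\setminus a$ means that the index $a$ is deleted.
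\end{theorem}

\begin{proof}
Put $\beta=\gamma\pi^{-1}$. The points $a,b$ lie in different cycles of $(a,b)\beta$ exactly if they lie in the same cycle of $\beta$. In this case $(a,b)\beta$ has one cycle more than $\beta$. So the left hand side of \eqref{eq:loop} is
$$\sum_\pi M^{\#\beta}\int_{[0,1]^\beta}f_\pi\sum_{B\text{ cycle of }\beta}\partial_B^2\ff\;dy,$$
where $\partial_B$ is the derivative in the variable $y_B$ of the cycle $B$. We integrate by parts twice.

Boundary terms arise only from cycles $B=(a)$. For $y_a=0$ we have $f_\pi=0$. For $y_a=1$ we have $f_\pi=f_{\pi\setminus a}$ if $\pi(a)=a$, and $f_\pi=0$ otherwise. On the grid $(\mathbb Z/M)^n$ this follows from Proposition \ref{prop:cmss}(1), since then $Q_a=1$. It extends to all $y$ because $f_\pi$ is affine in each variable once the order of the variables is fixed. If $\beta$ and $\pi$ fix $a$, then so does $\gamma$. Hence the boundary terms add up to the right hand side of \eqref{eq:loop}.

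It remains to see that the interior terms cancel. Insert \eqref{eq:f}. The permutation $\tau\pi^{-1}$ is conjugate to $\beta\tau\gamma^{-1}$, so the Weingarten factor depends only on $\beta\tau$. It is therefore enough to show, for each $\delta\in S_n$, that
\begin{equation}\label{eq:cancel}
\sum_{\beta\tau=\delta}M^{\#\beta+\#\tau}\int_{[0,1]^\beta}\ff\sum_B\partial_B^2\Pi_\tau=0,
\end{equation}
with derivatives in the sense of distributions.

On $[0,1]^\beta$, the factor of $\Pi_\tau$ belonging to a cycle $c$ of $\tau$ is the minimum of the $y_B$ over the cycles $B$ which meet $c$. So $\sum_B\partial_B^2\Pi_\tau$ consists of two types of terms. Each is to be multiplied by the factors of the cycles of $\tau$ which it does not mention.
\begin{enumerate}
\item[(I)] For a cycle $B$ and an unordered pair of distinct cycles $c,c'$ which both meet $B$: twice the indicator that $y_B$ is the minimum both for $c$ and for $c'$.
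\item[(II)] For a cycle $c''$ and an unordered pair of distinct cycles $B_1,B_2$ which both meet $c''$: $-2\delta_0(y_{B_1}-y_{B_2})$ times the indicator that this common value is the minimum for $c''$.
\end{enumerate}
We match the two types bijectively.

Start with $(\beta,\tau,B,\{c,c'\})$. List $B$ along $\beta$, beginning with its smallest label $o$. Let $a$ be the first element of $c\cup c'$ in this list, say $a\in c$, and let $b$ be the first element of $c'$. Put
$$\tilde\beta:=\beta\,(a,b),\qquad\tilde\tau:=(a,b)\,\tau .$$
Then $B$ splits into $B_2=(\beta(a),\dots,b)$ and a cycle $B_1$ containing $o$ and $a$. The cycles $c,c'$ merge into a cycle $c''$, in which $c'$ is the arc from $b$ up to the predecessor of $a$. We have $c'\cap B_2=\{b\}$. So $a$ and $b$ can be read off from the new data:
\begin{itemize}
\item $a$ is the first element of $c''$ in $B_1$, listed from $o$;
\item $b$ is the first of $\tilde\tau^{-1}(a),\tilde\tau^{-2}(a),\dots$ which lies in $B_2$.
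\end{itemize}

Conversely, take any data of type (II), and let $B_1$ be the cycle containing the smallest label $o$ of $B_1\cup B_2$. Define $a,b$ by these two rules and undo the multiplication by $(a,b)$. The merged cycle is listed as $o,\dots,a$, then $B_2$ ending with $b$, then the rest of $B_1$. The arc $c'$ from $b$ to the predecessor of $a$ meets $B_2$ only in $b$. Hence $a$ is the first element of $c''$ in this list and $b$ is the first element of $c'$. So the two constructions are inverse to each other.

The bijection preserves $\beta\tau$ and $\#\beta+\#\tau$. Matched terms are integrals of the same function over $[0,1]^\beta$, with opposite signs. This proves \eqref{eq:cancel}.
\end{proof}

\subsection{The equations of first and second order}
We extend $\alpha_1$ and $\alpha_2$ by multilinearity to expressions containing $H=G-\rho$. An expression without $G$ has $\alpha_1(\Tr\,\psi)=\int\psi$ and contributes zero to $\alpha_2$.

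For products $X,Y$ of letters, formula \eqref{eq:alpha} gives continuous functions $m_X$ and $d_{XY}$ with
\begin{align}
\alpha_1(\Tr\,\psi X)&=\int\psi\,m_X,\notag\\
\alpha_1(\Tr\,\psi X\chi Y)&=\iint\psi(y)\chi(z)\,d_{XY}(y,z)\,dy\,dz+\int\psi\chi\,m_Xm_Y .\label{eq:density}
\end{align}
Here $d_{XY}$ collects the non-crossing $\pi$ for which $\psi$ and $\chi$ lie in different cycles of $\gamma\pi^{-1}$. The remaining $\pi$ are those which preserve the two arcs $X$ and $Y$, and their sum factorizes. We call $m_X$ the \emph{profile} of $X$. Note that $m_H=0$.

\begin{notation}
For a loop $T$ let $T''$ be the sum of the loops obtained by replacing one $\ff_a$ by $\ff_a''$. Put $\theta_{pq}:=2L_p'L_q'\,m_{X^{pq}}$ and
$$\cA T:=T''+\sum_{p\neq q}\Tr\bigl(\theta_{pq}X^{qp}\bigr),$$
omitting the terms in which $X^{qp}$ is diagonal. For two loops put
$$\Gamma(T,S):=2\sum_{p,q}\int_0^1L_p'(y)L_q'(y)\,d_{X^pX^q}(y,y)\,dy,$$
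where $p$ runs over the letters of $T$ and $q$ over those of $S$.
\end{notation}

\begin{proposition}\label{prop:equations}
For all loops $T,S$ we have
\begin{gather}
\alpha_1(T'')+\sum_{p<q}\int\theta_{pq}\,m_{X^{qp}}=0,\label{eq:first}\\
\alpha_2(\cA T,S)+\alpha_2(T,\cA S)+\Gamma(T,S)=0.\label{eq:second}
\end{gather}
\end{proposition}

\begin{proof}
First consider traces in $G$ whose functions vanish at $0$ and $1$, and put $G':=0$. Expand $\Phi^{ab}((a,b)\gamma;\cdot)$ according to the partition $\cV\vee(a,b)\gamma$. By \eqref{eq:order}, a block containing $t$ traces contributes $O(M^{2-t})$.

If $\gamma$ is one cycle, then $(a,b)\gamma$ has two cycles, and the leading terms are those which do not join them. So the order $M$ of \eqref{eq:loop} gives \eqref{eq:first}, except that the right hand side is $\ff_1'(1)$ when $n=1$.

If $\gamma$ has two cycles $T,S$, subtract from \eqref{eq:loop} the equation for $T$ multiplied by $\Phi(S)$, and the equation for $S$ multiplied by $\Phi(T)$. The boundary terms cancel, and only terms connecting $T$ with $S$ remain.
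\begin{itemize}
\item The first sum in \eqref{eq:loop} tends to $\alpha_2(T'',S)+\alpha_2(T,S'')$.
\item If $a,b$ both lie in $T$, then $T$ splits into two traces. The terms joining both of them to $S$ are $O(M^{-2})$, including the prefactor $2/M$. The terms joining exactly one of them to $S$ tend, after summation over $a,b$, to $\alpha_2(\cA T-T'',S)$. The same holds with $T$ and $S$ exchanged.
\item If $a$ lies in $T$ and $b$ in $S$, then the two traces merge, and the limit is the corresponding term of $\Gamma(T,S)$.
\end{itemize}
This gives \eqref{eq:second}.

By the Leibniz rule, the left hand sides do not change if a product of adjacent functions is regarded as several letters. They are then linear in each letter, and we may substitute $H=G-\rho$, using $\rho'=1$ and $\rho''=0$. The term $\Tr\,\psi$ without $G$ contributes $\int\psi''=\psi'(1)-\psi'(0)$ to \eqref{eq:first}. For a loop of degree $1$ this cancels the right hand side found above. For a loop of higher degree, the terms with at most one $G$ carry a function vanishing to second order at both ends, so they contribute nothing.
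\end{proof}

Sine polynomials are a convenient class because these equations close on them.

\begin{lemma}\label{lem:closed}
The profile of a word is a sine polynomial. For a pure loop $T$ with frequencies $k_a$, we have $\cA T=-\pi^2(\sum_ak_a^2)\,T$ plus a linear combination of loops of lower degree.
\end{lemma}

\begin{proof}
We use induction on the degree. Let $X$ be a pure word and let $\lambda$ be $\pi^2$ times the sum of the squares of its frequencies. By the induction hypothesis, a proper piece with $t$ letters has as profile a trigonometric polynomial of parity $(-1)^t$. All $L_p'$ are even. So $\theta_{pq}$ has the parity of the number of letters from $L_p$ to $L_q$. Hence, if we replace these letters by $\theta_{pq}$, every function standing between two letters $H$ is still a sine polynomial. The degree drops, since the replaced letters include an $H$. It follows that
$$J:=2\sum_qL_q'\,m_{X^{<q}}m_{X^{>q}}\qquad\text{and}\qquad F:=\sum_{p<q}m_{X^{<p}\theta_{pq}X^{>q}}$$
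are an even and an odd trigonometric polynomial, respectively. Equation \eqref{eq:first} for $\Tr(s_kX)$ reads $\int(s_k''-\lambda s_k)m_X+s_k'J+s_kF=0$. Thus $m_X$ has finitely many non-zero sine coefficients, and
\begin{equation}\label{eq:profile}
m_X''-\lambda m_X-J'+F=0 .
\end{equation}
The same parity count gives the statement on $\cA$.
\end{proof}

\section{Moment estimates on the lattice}\label{sec:estimates}

\begin{notation}
For a piece $X$ and a loop $T$ put
$$\cN(X):=\sum_{|j-k|=1}|X_{jk}|^2,\qquad u^X_j:=X_{jj}-m_X(x_j),\qquad\widehat T:=T-M\alpha_1(T).$$
Constants $C$, including those in $O(\cdot)$, do not depend on $N$. They may depend on the words involved and on the exponent $\nu<\infty$. In this section, for pure words and loops of given degree, they are bounded by a polynomial in the frequencies. Indeed, each step below involves boundedly many products and derivatives of trigonometric polynomials, and solutions of \eqref{eq:profile}.
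\end{notation}

Pieces $Z,Z'$ have bounded operator norm. We will constantly use the consequences
\begin{equation}\label{eq:cs}
\sum_k|Z_{jk}||Z'_{kj'}|\leq C,\qquad\sum_{j,k}|Z_{jk}|^2\leq CN .
\end{equation}

\subsection{A Tanaka formula}

\begin{lemma}\label{lem:tanaka}
Let $X,Y$ be words, let $w$ be a function on $\{0,\dots,M\}^2$ which vanishes on the boundary, and put $Q:=\frac1M\sum_{j,k}w(j,k)X_{jk}Y_{kj}$. Then
$$dQ=\Bigl(\frac1M\sum_{j,k}(\Delta_1+\Delta_2)w(j,k)\,X_{jk}Y_{kj}+A_1+A_2+O(\|w\|_\infty)\Bigr)dt+d\cM,$$
where, with $Z$ running over the pieces of $X$ and $Y$,
\begin{align*}
|A_1|&\leq\frac CM\sum_{l=1}^{N-1}|D_1D_2w(l,l)|\sum_{j=l,l+1}\bigl(|X_{jj}|^2+|Y_{jj}|^2\bigr),\\
|A_2|&\leq\frac CM\sum_{Z,l,k}\bigl(|D_1w(l,k)|+|D_2w(k,l)|\bigr)\sum_{j=l,l+1}\bigl(|Z_{jk}|^2+|Z_{kj}|^2\bigr).
\end{align*}
The quadratic variation of $\cM$ grows at a rate of at most
$$CM^{-1}\bigl(\|w\|_\infty+\|D_1w\|_\infty+\|D_2w\|_\infty\bigr)^2.$$
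\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ito} to $\frac1M\sum w(j,k)\Tr(P_jXP_kY)$. We call the letters of $X$ and $Y$ inner letters.

The pair $P_j,P_k$ gives $A_1$. The pair formed by $P_j$ and a letter $L_q$ of $X$ gives terms such as
$$\frac1M\sum_{l,k}D_1w(l,k)\,DL_q(l)\,X^{<q}_{ll}\,X^{>q}_{l+1,k}Y_{k,l+1}.$$
These terms and their analogues make up $A_2$.

The Laplacian of an inner letter, or a pair of letters of $X$, replaces $X$ by another matrix of bounded norm, and likewise for $Y$. A pair with $L_p$ in $X$ and $L_q$ in $Y$ gives terms such as
$$\frac1M\sum_{l,j,k}w(j,k)\,DL_p(l)DL_q(l)\,(X^{>p}P_kY^{<q})_{ll}\,(Y^{>q}P_jX^{<p})_{l+1,l+1}.$$
By \eqref{eq:cs} all these terms are $O(\|w\|_\infty)$.

A typical term of $I_\partial$ is $2\sum_{j,k}w(j,k)X^{>p}_{1k}Y_{kj}X^{<p}_{j1}$. If $X^{<p}=1$, then $j=1$ and \eqref{eq:cs} applies. Otherwise $X^{<p}$ ends with a sine polynomial, so its first column has norm $O(1/M)$. Then the term is $O(\|w\|_\infty M^{-1/2})$ by Cauchy--Schwarz.

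In the martingale, the coefficients coming from $P_j$ or $P_k$ are at most $CM^{-1}(\|D_1w\|_\infty+\|D_2w\|_\infty)$, by \eqref{eq:cs}. Those coming from an inner letter are, up to bounded factors, entries of a matrix of Hilbert--Schmidt norm at most $CM^{-1/2}\|w\|_\infty$.
\end{proof}

\begin{proposition}\label{prop:N}
For every word $X$ we have $\av{\cN(X)}_\nu\leq C$.
\end{proposition}

\begin{proof}
Take $Y=X^*$ and, for $1\leq j,k\leq N$,
$$w(j,k):=\min(x_j,x_k)\bigl(1-\max(x_j,x_k)\bigr)-\frac1{2M}\delta_{jk}.$$
A direct calculation gives
$$(\Delta_1+\Delta_2)w=-M\one_{|j-k|=1},\qquad D_1D_2w(l,l)=-1,$$
and $w$ and its first differences are bounded. So $Q$ is bounded and $dQ=(-\cN(X)+O(1))dt+d\cM$, with quadratic variation of rate $O(1/M)$. Integrate over $[0,1]$.
\end{proof}

\subsection{Diagonal entries}

\begin{lemma}\label{lem:diag}
Let $X$ be a pure word. There are a number $\lambda_M\geq0$ and finitely many words $Z$ of lower degree such that, with $\Xi:=1+\sum_Z\|u^Z\|$, we have for all $\psi$
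$$d\langle\psi,u^X\rangle=\bigl(\langle(\Delta-\lambda_M)\psi,u^X\rangle+\ell(\psi)\bigr)dt+d\cM(\psi).$$
Here $\ell$ is a random linear form with $|\ell(\psi)|\leq C\,\Xi\,\|D\psi\|$. The quadratic variation of $\cM(\psi)$ has rate at most
\begin{equation}\label{eq:qv}
C\sum_l|D\psi(l)|^2\bigl(|X_{l,l+1}|^2+|X_{l+1,l}|^2\bigr)+C\|\psi\|^2\leq C\|D\psi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ito} to $\Tr(\psi X)$, and use the notation of \eqref{eq:profile}. The Laplacians of the inner functions give $-\lambda_M\Tr(\psi X)$, with $\lambda_M=\lambda+O(M^{-2})$.

In the pairs containing $\psi$, replace the diagonal entries of the pieces by their profiles. All entries are bounded, so these pairs give $\sum_{l=0}^ND\psi(l)(J(x_l)+r_l)$ with $\|r\|\leq C\Xi$. The two added bonds $l=0,N$ are absorbed in $r$.

A pair $p<q$ of inner letters gives $\sum_j\psi(j)\bigl(X^{<p}(\theta_{pq}+R)X^{>q}\bigr)_{jj}$, where $R$ is diagonal with Hilbert--Schmidt norm at most $C\Xi$. The diagonal of $X^{<p}\theta_{pq}X^{>q}$ differs from its profile by a vector of norm at most $C\Xi$. So these pairs give $\langle\psi,F\rangle+O(\Xi\|\psi\|)$.

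The term $I_\partial$ is $O(\|D\psi\|)$. For the first and last letter of $X$ use $M|\psi(1)|=|D\psi(0)|$ and $M|\psi(N)|=|D\psi(N)|$. For the other letters $H$, use that both neighbouring sine polynomials are $O(1/M)$ at the sites $1$ and $N$.

Finally, summation by parts and \eqref{eq:profile} give
$$\langle(\Delta-\lambda_M)\psi,m_X\rangle+\sum_lD\psi(l)J(x_l)+\langle\psi,F\rangle=O(M^{-1/2}\|\psi\|).$$
In \eqref{eq:qv} the first term comes from the letter $\psi$. The second comes from the inner letters, since $X^{>p}\psi X^{<p}$ has Hilbert--Schmidt norm at most $C\|\psi\|$.
\end{proof}

\begin{proposition}\label{prop:u}
For every word $X$ we have $\av{\|u^X\|^2}_\nu\leq C$.
\end{proposition}

\begin{proof}
We use induction on the degree and may assume that $X$ is pure. Write $u=u^X$ and $\xi:=\langle\overline u,(-\Delta)^{-1}u\rangle\leq\frac14\|u\|^2$. For $\psi=(-\Delta)^{-1}\overline u$ we have $\|D\psi\|^2=\xi$.

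Let $\psi_k$ be an orthonormal eigenbasis of $-\Delta$. The It\^o correction of $\xi$ is the sum over $k$ of $\lambda_k^{-1}$ times the rate of quadratic variation of $\cM(\psi_k)$. The vectors $\lambda_k^{-1/2}D\psi_k$ are orthonormal, so $\sum_k\lambda_k^{-1}|D\psi_k(l)|^2\leq1$. Also $\sum_k\lambda_k^{-1}\leq C$. By \eqref{eq:qv} the correction is therefore at most $C(1+\cN(X))$. Hence
\begin{align*}
d\xi&\leq\bigl(-2\|u\|^2+C\,\Xi\sqrt\xi+C(1+\cN(X))\bigr)dt+d\cM\\
&\leq\bigl(-\|u\|^2+V\bigr)dt+d\cM ,
\end{align*}
where $V:=C(\Xi^2+\cN(X))$ and $d\langle\cM\rangle\leq C\xi\,dt$. By induction and Proposition \ref{prop:N}, $\av V_\nu\leq C$.

For fixed $N$ the process $\xi$ is bounded, so $\xi_0\leq\int_{-\infty}^0e^{4t}(V\,dt+d\cM)$. The Burkholder--Davis--Gundy inequality gives $\|\xi\|_{L^\nu}\leq C+C\|\xi\|_{L^\nu}^{1/2}$ for $\nu\geq2$. Thus $\|\xi\|_{L^\nu}\leq C$. Integrating the differential inequality over $[0,1]$ gives the assertion.
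\end{proof}

\subsection{Loops}

\begin{proposition}\label{prop:loops}
For every loop $T$ we have
\begin{equation}\label{eq:OU}
d\widehat T=\bigl(\widehat{\cA T}+R_T+c_T+e_T\bigr)dt+d\cM_T .
\end{equation}
Here $c_T$ is deterministic and bounded, $\av{|e_T|}_\nu\leq CM^{-1/2}$, and $R_T$ is a finite sum of terms
\begin{equation}\label{eq:R}
\sum_{|j-k|=1}\chi(x_j)\,u^X_ju^Y_k,
\end{equation}
with words $X,Y$ and trigonometric polynomials $\chi$. Moreover, $\|\widehat T\|_{L^\nu}\leq C$.
\end{proposition}

\begin{proof}
In Lemma \ref{lem:ito} the Laplacian terms equal $T''+O(1/M)$. The term $I_\partial$ is deterministic and bounded in degree one, and it is $O(1/M)$ in higher degree.

In $I$, write each diagonal entry as its profile plus $u$. The terms without $u$, together with $M\alpha_1(T'')$, are deterministic, and they are $O(1)$ by \eqref{eq:first}. The terms linear in $u$ give $\widehat{\cA T}-\widehat{T''}$, up to a bounded deterministic term. The quadratic terms give $R_T$.

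In the last two steps we replace differences by derivatives and shift arguments of smooth functions by $1/M$. In the linear terms we also complete the sums by one boundary site, where the weight is $O(1/M)$ because it is a sine polynomial. The errors are at most $CM^{-1/2}(1+\sum_Z\|u^Z\|^2)$, so Proposition \ref{prop:u} gives the bound on $e_T$.

For the last claim let $T$ be pure. By Lemma \ref{lem:closed}, $\cA T=-\lambda T+S$ with $\lambda\geq\pi^2$ and $S$ of lower degree. Thus
$$\widehat T_0=\int_{-\infty}^0e^{\lambda t}\bigl((\widehat S+R_T+c_T+e_T)\,dt+d\cM_T\bigr).$$
We have $\av{|R_T|}_\nu\leq C$ by Proposition \ref{prop:u}. The quadratic variation of $\cM_T$ has rate at most $C\sum_p\cN(X^p)$. The claim now follows by induction on the degree, from Proposition \ref{prop:N} and the Burkholder--Davis--Gundy inequality.
\end{proof}

\section{Replacement of nearest neighbour terms}\label{sec:replacement}

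Equation \eqref{eq:OU} is linear except for $R_T$. Both $R_T$ and the bracket \eqref{eq:bracket} are sums over neighbouring sites. We compare them with averages over sites at a small macroscopic distance, whose limits we can compute.

\begin{lemma}\label{lem:weak}
For words $X,Y$ and a continuous function $F$ on $[0,1]^2$ we have, in $L^1$,
$$\frac1M\sum_{j\neq k}F(x_j,x_k)X_{jk}Y_{kj}\to\iint F\,d_{XY},\qquad\frac1M\sum_{j,k}F(x_j,x_k)u^X_ju^Y_k\to0 .$$
\end{lemma}

\begin{proof}
For $F=s_a\otimes s_b$, the first sum with the terms $j=k$ included converges to \eqref{eq:density}, by Proposition \ref{prop:loops}. The terms $j=k$ converge to the second summand of \eqref{eq:density}, by Proposition \ref{prop:u}. By \eqref{eq:cs} the total mass of the first sum is bounded, and the mass within distance $\delta$ of the boundary is $O(\delta)$. So the general case follows by uniform approximation away from the boundary.

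For $F=s_a\otimes s_b$ the second sum is $M^{-1}$ times a product of two variables which are bounded in $L^2$. In general it is at most $\bigl(M^{-2}\sum|F(x_j,x_k)|^2\bigr)^{1/2}\|u^X\|\|u^Y\|$, and we approximate $F$ in $L^2$.
\end{proof}

\begin{proposition}\label{prop:replace}
For words $X,Y$, a smooth function $\chi$ and $t>0$ we have, in $L^1$,
\begin{align}
\int_0^t\sum_{|j-k|=1}\chi(x_j)X_{jk}Y_{kj}\,ds&\to2t\int_0^1\chi(y)\,d_{XY}(y,y)\,dy,\label{eq:rep1}\\
\int_0^t\sum_{|j-k|=1}\chi(x_j)\,u^X_ju^Y_k\,ds&\to0 .\label{eq:rep2}
\end{align}
\end{proposition}

\begin{proof}
We first construct a test function. Let $\eta\geq0$ be continuous, even, of integral one and supported in $\frac12\leq|y|\leq1$. For small $\eps>0$ put $\eta_\eps(y):=\eps^{-1}\eta(y/\eps)$. Let $\omega$ be the probability distribution on $\mathbb Z$ proportional to $\eta_\eps(z/M)$, and put
$$v(z):=\frac1{2M}\Bigl(\max(|z|,1)-\sum_{z'}\omega(z')|z-z'|\Bigr).$$
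Then $v$ vanishes for $|z|\geq\eps M$, and
$$|v|\leq\eps,\qquad|Dv|\leq1,\qquad\Delta v=\tfrac M2\one_{|z|=1}-M\omega .$$
The decisive property is $v(-1)=v(0)=v(1)$. Put
\begin{align*}
w(j,k)&:=\chi(x_j)\bigl(v(j-k)-v(j+k)-v(2M-j-k)\bigr),\\
F_\eps(y,z)&:=2\chi(y)\bigl(\eta_\eps(y-z)-\eta_\eps(y+z)-\eta_\eps(2-y-z)\bigr).
\end{align*}
The function $w$ vanishes on the boundary. Call a site \emph{outer} if it is within distance $\eps M$ of $0$ or $M$. For large $M$, and with constants independent of $\eps$, the following holds.
\begin{enumerate}
\item[(a)] We have $|w|\leq C\eps$ and $|D_1w|,|D_2w|\leq C$, and all three vanish for $|j-k|>2\eps M$.
\item[(b)] If $l$ is not outer, then $D_1D_2w(l,l)=0$, and $D_1w(l,k)$ and $D_2w(k,l)$ are $O(\eps)$ for $k=l,l+1$. If $l$ is outer, then $D_1D_2w(l,l)=O(1/\eps)$.
\item[(c)] We have
$$\tfrac1M(\Delta_1+\Delta_2)w=\chi(x_j)\one_{|j-k|=1}-\tfrac1MF_\eps(x_j,x_k)+\tfrac1Mr(j,k).$$
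Here $r$ is bounded, vanishes for $|j-k|>2\eps M$, and $r(j,j)=O(\eps)$ unless $j$ is outer.
\end{enumerate}
In both parts of the proof we let first $N\to\infty$ and then $\eps\to0$.

To prove \eqref{eq:rep1}, integrate Lemma \ref{lem:tanaka} over $[0,t]$. We have $|Q|\leq C\eps$, and the martingale tends to zero. By Lemma \ref{lem:weak}, every piece $Z$ satisfies
$$\limsup_N\ \EE\,\frac1M\sum_{0<|j-k|\leq3\eps M}|Z_{jk}|^2\leq C\eps .$$
This bounds the off-diagonal entries in $A_2$ and in the term containing $r$. The diagonal entries in these terms contribute $O(\eps)$, by (b) and (c), because there are only $O(\eps M)$ outer sites.

The term $A_1$ involves only outer sites. Profiles vanish at the boundary, so there $|X_{jj}|\leq C\eps+|u^X_j|$, and likewise for $Y$. Hence $\limsup\EE|A_1|\leq C\eps^2$. Finally,
$$\frac1M\sum_{j,k}F_\eps(x_j,x_k)X_{jk}Y_{kj}\to\iint F_\eps\,d_{XY}+\int F_\eps(y,y)\,m_Xm_Y\,dy .$$
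The last integral is $O(\eps^2)$, since $\eta_\eps(0)=0$. The first tends to $2\int\chi(y)\,d_{XY}(y,y)\,dy$ as $\eps\to0$. This proves \eqref{eq:rep1}.

To prove \eqref{eq:rep2} we may assume that $X,Y$ are pure. We apply Lemma \ref{lem:diag} to both factors of
$$Q:=\frac1M\sum_{j,k}w(j,k)\,u^X_ju^Y_k .$$
Let $\Xi$ be $1$ plus the sum of all the norms $\|u^Z\|$ which occur, including $\|u^X\|$ and $\|u^Y\|$. Then $\EE[\Xi^2]\leq C$.

By (a) and Schur's test, $\psi:=\frac1M\sum_kw(\cdot,k)u^Y_k$ satisfies $\|D\psi\|\leq C\eps\,\Xi$, and similarly in the other variable. So $Q$, the terms containing $\lambda_M$ and the terms $\ell(\psi)$ are all $O(\eps\,\Xi^2)$. The martingale has quadratic variation of rate $O(\eps^2\Xi^2)$. By (c), the Laplacians give the integrand of \eqref{eq:rep2}, a term which tends to zero by Lemma \ref{lem:weak}, and a term $O(\eps\,\Xi^2)$.

There remains the bracket $\frac1M\sum w(j,k)\,d\langle u^X_j,u^Y_k\rangle$. We read it off from \eqref{eq:bracket} for $\Tr(P_jX)$ and $\Tr(P_kY)$, and use \eqref{eq:cs}.
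\begin{itemize}
\item The pair $P_j,P_k$ contributes at most $C(\eps M)^{-1}(\cN(X)+\cN(Y))$.
\item A pair formed by $P_j$ and a letter of $Y$ contributes at most
$$\frac CM\sum_{|j-k|=1}|X_{jk}|\leq CM^{-1/2}\cN(X)^{1/2},$$
and similarly with $X$ and $Y$ exchanged.
\item A pair of inner letters contributes at most $C\|w\|_\infty\leq C\eps$.
\end{itemize}
The first two contributions tend to zero by Proposition \ref{prop:N}. So the upper limit of the $L^1$ norm of the left hand side of \eqref{eq:rep2} is at most $C\eps$, for every small $\eps$.
\end{proof}

\section{Gaussian fluctuations}\label{sec:clt}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove the theorem for loops. By Lemma \ref{lem:closed}, any finite set of loops is contained in a finite dimensional space of formal linear combinations of loops which is invariant under $\cA$. On this space $\cA$ is triangular with negative eigenvalues. We define the terms of \eqref{eq:OU} on a basis and extend them linearly. With $T(s):=e^{-s\cA}T$ for $s\leq0$, Duhamel's formula reads
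$$\widehat T_0=\widehat{T(-t)}_{-t}+\int_{-t}^0\bigl(R_{T(s)}+c_{T(s)}+e_{T(s)}\bigr)ds+\int_{-t}^0d\cM_{T(s)} .$$

By Proposition \ref{prop:loops} the first term tends to zero in $L^1$ as $t\to\infty$, uniformly in $N$. Fix $t$ and let $N\to\infty$. The term $c$ is deterministic and disappears on centering, and the term $e$ tends to zero. The term $R$ tends to zero in $L^1$ by \eqref{eq:R} and \eqref{eq:rep2}. By \eqref{eq:bracket} and \eqref{eq:rep1}, the bracket of the martingales belonging to $T$ and $S$ converges in $L^1$ to
$$\int_0^t\Gamma(e^{s\cA}T,e^{s\cA}S)\,ds .$$
In the last two statements we approximate $s\mapsto e^{s\cA}$ by step functions, which Propositions \ref{prop:N} and \ref{prop:u} allow. The sine polynomials at the ends of a piece $X^p$ are absorbed into $\chi$, with an error $O(1/M)$.

The complex conjugate of a loop is the reversed loop, so we know all brackets of the real and imaginary parts. By the central limit theorem for continuous martingales, the centered loops converge jointly to a Gaussian family with covariance
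$$\int_0^\infty\Gamma(e^{s\cA}T,e^{s\cA}S)\,ds=-\int_0^\infty\frac d{ds}\,\alpha_2(e^{s\cA}T,e^{s\cA}S)\,ds=\alpha_2(T,S).$$
Here we used \eqref{eq:second}. All moments of $\widehat T$ are bounded, so the moments and the cumulants converge as well, and $\EE[T]=M\alpha_1(T)+O(1)$.

Now let $T$ be a trace with functions in $C_c^\infty(0,1)$, and substitute $G=H+\rho$. The term without $H$ is a deterministic Riemann sum. Every other term is of the form $\Tr(\psi_1H\cdots\psi_nH)$ with $\psi_a\in C_c^\infty(0,1)$. The sine coefficients of the $\psi_a$ decay faster than any power. The bound $\|\widehat T\|_{L^\nu}\leq C$ for pure loops is polynomial in the frequencies. So the expansion into pure loops, after subtracting $M\alpha_1$, converges in every $L^\nu$, uniformly in $N$. Since $\alpha_1$ and $\alpha_2$ are continuous in each function for the supremum norm, the theorem follows.
\end{proof}

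\begin{proof}[Proof of Corollary \ref{cor:entries}]
Let $T_1,T_2$ be the two traces described by $\gamma$. Only distinct indices $i_a$ contribute to them. By the invariance under diagonal unitaries, a joint moment of some of the entries $G_{i_ai_{\gamma(a)}}$ vanishes unless these entries form a union of cycles of $\gamma$. Hence the cumulant of all $m+n$ entries is the covariance of the two cyclic products, and the sum in the corollary equals $\cc_2(T_1,T_2)$.

In \eqref{eq:alpha} the integral vanishes unless $\gamma\pi^{-1}$ is the identity, because the supports are disjoint. This leaves only the term $(\cV,\pi)=(1_{m+n},\gamma)$.
\end{proof}

\begin{thebibliography}{ABJSW26}

\bibitem[ABJSW26]{ABJSW26}
M.~Albert, D.~Bernard, T.~Jin, S.~Scopa, and S.~Wei: Universal classical and quantum fluctuations in the large deviations of current of noisy quantum systems: Quantum symmetric simple exclusion and inclusion processes. Preprint arXiv:2601.16883, 2026.

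\bibitem[BB25]{BB25}
G.~Barraquand and D.~Bernard: Introduction to quantum exclusion processes. Preprint arXiv:2507.01570, 2025.

\bibitem[BBJ19]{BBJ19}
M.~Bauer, D.~Bernard, and T.~Jin: Equilibrium fluctuations in maximally noisy extended quantum systems. {\em SciPost Phys.}, 6:045, 2019.

\bibitem[BH23]{BH23}
D.~Bernard and L.~Hruza: Exact entanglement in the driven quantum symmetric simple exclusion process. {\em SciPost Phys.}, 15:175, 2023.

\bibitem[BH24]{BH24}
D.~Bernard and L.~Hruza: Structured random matrices and cyclic cumulants: a free probability approach. {\em Random Matrices Theory Appl.}, 13, 2024.

\bibitem[BJ19]{BJ19}
D.~Bernard and T.~Jin: Open quantum symmetric simple exclusion process. {\em Phys. Rev. Lett.}, 123:080601, 2019.

\bibitem[BJ21]{BJ21}
D.~Bernard and T.~Jin: Solution to the quantum symmetric simple exclusion process: the continuous case. {\em Comm. Math. Phys.}, 384:1141--1185, 2021.

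\bibitem[Bia23]{Bia23}
P.~Biane: Combinatorics of the quantum symmetric simple exclusion process, associahedra and free cumulants. {\em Ann. Inst. Henri Poincar\'e D}, 2023.

\bibitem[Cha11]{Cha11}
G.~Chapuy: A new combinatorial identity for unicellular maps, via a direct bijective approach. {\em Adv. in Appl. Math.}, 47:874--893, 2011.

\bibitem[Col03]{Col03}
B.~Collins: Moments and cumulants of polynomial random variables on unitary groups, the Itzykson-Zuber integral, and free probability. {\em Int. Math. Res. Not.}, (17):953--982, 2003.

\bibitem[CM\'SS07]{CMSS07}
B.~Collins, J.~A.~Mingo, P.~\'Sniady, and R.~Speicher: Second order freeness and fluctuations of random matrices. III. Higher order freeness and free cumulants. {\em Doc. Math.}, 12:1--70, 2007.

\bibitem[GJ14]{GJ14}
P.~Gon\c calves and M.~Jara: Nonlinear fluctuations of weakly asymmetric interacting particle systems. {\em Arch. Ration. Mech. Anal.}, 212:597--644, 2014.

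\bibitem[HB23]{HB23}
L.~Hruza and D.~Bernard: Coherent fluctuations in noisy mesoscopic systems, the open quantum SSEP, and free probability. {\em Phys. Rev. X}, 13:011045, 2023.

\bibitem[KL99]{KL99}
C.~Kipnis and C.~Landim: {\em Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem[LMO08]{LMO08}
C.~Landim, A.~Milan\'es, and S.~Olla: Stationary and nonequilibrium fluctuations in boundary driven exclusion processes. {\em Markov Process. Related Fields}, 14:165--184, 2008.

\bibitem[McC26]{McC26}
E.~McCulloch: Typicality of entanglement growth and transport fluctuations in quantum symmetric exclusion processes. Preprint arXiv:2610.36048, 2026.

\bibitem[Spo83]{Spo83}
H.~Spohn: Long range correlations for stochastic lattice gases in a non-equilibrium steady state. {\em J. Phys. A}, 16:4275--4291, 1983.

\end{thebibliography}

\end{document}
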